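\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\il}{\langle}
\newcommand{\ir}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\PRM}{\mathrm{PRM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the Poisson limit for extremes in $K$-symmetric exclusion}
\author{Claude}
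\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conroy, Gonz\'alez Casanova, and Sethuraman showed that the leading particles of $K$-symmetric exclusion on $\Z$, started from a step profile, converge after rescaling to a Poisson random measure with exponential intensity. We give a short, self-contained proof of their theorem in its full generality, including random and truncated profiles. A generator calculation compares the Laplace functional with that of independent walks, and convexity of $u^{3/2}$ controls the difference. The result is a Poisson approximation that holds at every time, with a constant independent of $K$ and of the jump distribution. The limit theorem then reduces to a computation of the mean.
\end{abstract}

\section{Introduction}

In the $K$-symmetric exclusion process ($K$-SEP), particles perform symmetric random walks on $\Z$, and a site holds at most $K$ of them. Suppose that at time $0$ the nonpositive sites are full and the others are empty. For $K=1$ and nearest-neighbor jumps, Arratia \cite{Arr83} showed that the first particle travels a distance of order $\sqrt{t\log t}$ by time $t$. He found Gumbel fluctuations for the corresponding independent system and left the exclusion case open. Conroy and Sethuraman settled that case in \cite{CS23}, and treated higher dimensions in \cite{CS25}. With Gonz\'alez Casanova \cite{CGS}, they proved that for every $K$ the whole configuration near the first particle converges to a Poisson random measure. Our purpose is to give a simpler proof of this last result.

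\subsection{Discussion of results}

Theorems \ref{main} and \ref{Lmain} below are Theorems 3.4 and 3.5 of \cite{CGS}, with the same hypotheses. The first concerns the full step. The second allows product initial measures restricted to $L(t)$ sites, for every growth regime of $L(t)$ considered there.

We deduce both from one inequality, Proposition \ref{approx}. Start from any configuration supported on $(-\infty,0]$, and let $m$ be the expected number of particles beyond a level $z$ at a given time. Let $\eps$ be the probability that a lone particle started at the origin is beyond $z$ at that time. Then the Laplace functional of the particles beyond $z$ is within $21m\sqrt{\eps}$ of that of a Poisson random measure with the same intensity. At the scale of the extremes, $m$ is bounded, and $\eps\to0$ by Chebyshev's inequality.

\subsection{Proof techniques}

The proof in \cite{CGS}, which is the only earlier one we know, uses the stirring construction to expand factorial moments of all orders. These are compared with moments for independent particles through the $n$-particle semigroup inequality of \cite{GRV}. The main error is a space-time integral of squared gradients of random walk probabilities. That it vanishes is deduced from \cite[Lemmas 6.1 and 6.2]{CS23}, which require sharp local and tail estimates. For $K=1$, the strong Rayleigh property \cite{BBL,Lig09} can take the place of the moment calculation, as it does in \cite{CS23}, but the same integral remains to be estimated.

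Here we apply the generator to the product $\prod_x f(x)^{\eta(x)}$. This gives an exact formula for the Laplace functional (Lemma \ref{identity}), whose sign supplies the only correlation bound we need (Corollary \ref{twopoint}). The error is again an integral of squared gradients. The main simplification is that its integrand is at most a small multiple of the time derivative of a quantity lying between $0$ and $m$ (Lemma \ref{convex} and \eqref{eq:key}). Thus the interaction is controlled without stirring, higher moments, the strong Rayleigh property, or any random walk asymptotics. Asymptotics enter only in the mean, which we obtain from one Fourier integral.

Several ingredients are classical, although we prove them as needed. Lemma \ref{identity} is the integration by parts comparison of \cite[Ch.~VIII]{Lig85}, written for product functions; gradient integrals of this kind appear in \cite{Lig09,CS23,CGS}. The resulting inequality \eqref{eq:comparison} is a special case of Liggett's comparison inequality, extended to $K$-SEP in \cite{GRV}; see also \cite{Arr85}. Differentiating a convex function along a semigroup is the interpolation method of Bakry and \'Emery (see \cite{BGL}). Lemma \ref{local} is a local form of Cram\'er's theorem, proved by the usual tilting argument (cf.\ \cite{Ric}), and the limits of the means were found in \cite{Arr83,CS23,CGS}. The step we believe to be new is the combination of convexity with the pointwise bound \eqref{eq:key}.

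\section{Preliminaries}

We fix notation for the process, its initial states, and the rescaled point process, mostly following \cite{CGS}.

\subsection{$K$-SEP and the random walk}

Fix an integer $K\ge1$ and a transition probability $p$ on $\Z$ with
\begin{equation}\label{eq:p}
	p(x,y)=p(y,x)=p(0,y-x),\qquad p(0,0)=0.
\end{equation}
$K$-SEP is the Feller process $\{\eta_t\}$ on $\sX_K=\{0,\ldots,K\}^{\Z}$ whose generator acts on local functions by
\[
	\sL_KF(\eta)=\sum_{x,y\in\Z}p(x,y)\eta(x)(K-\eta(y))\big(F(\eta^{x,y})-F(\eta)\big).
\]
Here $\eta^{x,y}$ is obtained from $\eta$ by moving one particle from $x$ to $y$; see \cite[Ch.~I]{Lig85} for the construction. Subscripts on $\P$ and $\E$ indicate the initial state or law. We write $\bar\eta_t=\eta_{t/K}$ for the process with generator $K^{-1}\sL_K$.

Let $\zeta_t$ be the rate one random walk with kernel $p$, started from $x$ under $P_x$. Its generator and semigroup are
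\[
	\Delta f(x)=\sum_y p(x,y)(f(y)-f(x)),\qquad U(t)f(x)=e^{t\Delta}f(x)=E_x[f(\zeta_t)].
\]
These operators are bounded on $\ell^1(\Z)$ and $\ell^\infty(\Z)$, and symmetric for the pairing $\il f,g\ir=\sum_xf(x)g(x)$. For $f\ge0$, put
\[
	\Pi(f,\eta)=\prod_{x\in\Z}f(x)^{\eta(x)},
\]
with $0^0=1$. This is well defined if $f\le1$, or if $\eta$ is \emph{finite}, meaning $\sum_x\eta(x)<\infty$.

\subsection{Step profiles}

A \emph{step profile} is an $\eta\in\sX_K$ that vanishes on the positive integers. It has \emph{density} $c$ if
\begin{equation}\label{eq:density}
	\lim_{k\to\infty}\frac1k\sum_{j=0}^{k-1}\eta(-j)=c.
\end{equation}
For $L\in\N\cup\{\infty\}$, its truncation is $\eta^L=\eta1_{(-L,0]}$. When $\eta$ has law $\nu$, the law of $\eta^L$ is denoted $\nu_L$.

\subsection{The point process and its convergence}\label{criterion}

The particle positions, with multiplicity, form the point process $N_t=\sum_x\eta_t(x)\delta_x$. With $\sigma^2=\sum_xx^2p(0,x)$, the two scaling maps are
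\begin{align*}
	v_t(x)&=\frac{x}{\sigma b_t}-a_t, & a_t&=\log\frac{t}{\sqrt{2\pi}\log t}, & b_t&=\Big(\frac{t}{\log t}\Big)^{1/2},\\
	v_{t,L}(x)&=\frac{x}{\sigma b_{t,L}}-a_{t,L}, & a_{t,L}&=\log\frac{L^2}{\sqrt{2\pi\log L^2}}, & b_{t,L}&=\Big(\frac{t}{\log L^2}\Big)^{1/2}.
\end{align*}
Let $\PRM(\mu)$ be the law of the Poisson random measure on $\R$ with locally finite intensity $\mu$, and let $\Rightarrow$ denote convergence in distribution for the vague topology. We use the Laplace functional criterion \cite[Theorem 4.11]{Kal}: point processes $M_t$ satisfy $M_t\Rightarrow\PRM(\mu)$ if and only if
\begin{equation}\label{eq:laplace}
	E\Big[\exp\Big(-\int\phi\,dM_t\Big)\Big]\longrightarrow\exp\Big(-\int(1-e^{-\phi})\,d\mu\Big)
\end{equation}
for all continuous, compactly supported $\phi\ge0$. We will verify \eqref{eq:laplace} on the larger class $\sT$ of bounded functions $\R\to[0,\infty)$ that have finitely many discontinuities and vanish on some half-line $(-\infty,x_0]$.

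\section{Main results}

The hypotheses are those of \cite{CGS}. Throughout, $\lambda(dx)=e^{-x}\,dx$.

\begin{condition}\label{jumps}
The kernel $p$ satisfies \eqref{eq:p}, is irreducible, and has $\sum_xe^{rx}p(0,x)<\infty$ for some $r>0$.
\end{condition}

\begin{condition}\label{initial}
The law $\nu$ is a product measure on $\sX_K$ concentrated on step profiles, and $k^{-1}\sum_{j=0}^{k-1}E_\nu[\eta(-j)]$ has a limit $c_\nu>0$ as $k\to\infty$.
\end{condition}

\begin{theorem}\label{main}
Assume Condition \ref{jumps}, and let $\eta_0=K1_{(-\infty,0]}$. Then, as $t\to\infty$,
\[
	N_{t/K}\circ v_t^{-1}\Rightarrow\PRM(K\sigma\lambda).
\]
\end{theorem}

\begin{theorem}\label{Lmain}
Assume Conditions \ref{jumps} and \ref{initial}, and let $L=L(t)\in\N\cup\{\infty\}$ tend to infinity with $t$. The following limits hold under $\P_{\nu_L}$ as $t\to\infty$.
\begin{enumerate}[(a)]
\item If $L/b_t\to\psi\in(0,\infty]$, then $N_{t/K}\circ v_t^{-1}\Rightarrow\PRM\big(c_\nu\sigma(1-e^{-\psi/\sigma})\lambda\big)$.
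\item If $L/b_t\to0$, then $N_{t/K}\circ v_{t,L}^{-1}\Rightarrow\PRM(c_\nu\lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}\upshape
\begin{enumerate}[(i)]
\item The proof uses Condition \ref{initial} only to ensure that $\nu$-almost every $\eta$ is a step profile of density $c_\nu$. It therefore applies to dependent initial laws with this property as well.
\item The class $\sT$ contains the functions $\sum_{i=1}^k s_i1_{(x_i,\infty)}$ with $s_i\ge0$. So the proof also gives joint convergence of the particle counts in half-lines, and hence the limits for order statistics and spacings in \cite[Section 3.2]{CGS}.
\end{enumerate}
\end{remark}

\section{Proofs of main results}

We state two propositions and deduce the theorems from them. The propositions are proved in Section \ref{propproofs}.

\subsection{Proof outline}

The first proposition accounts for the interaction. It assumes nothing about $p$ beyond \eqref{eq:p}.

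\begin{prop}[Poisson approximation]\label{approx}
Let $\eta$ be a step profile, $t\ge0$, and $z\in\R$. Let $g:\Z\to[0,1]$ vanish on $(-\infty,z]$, and suppose that $m=\il U(t)\eta,g\ir$ is finite. Then
\[
	0\le e^{-m}-\E_\eta[\Pi(1-g,\bar\eta_t)]\le21\,m\sqrt{P_0(\zeta_t>z)}.
\]
\end{prop}

The second involves only a single random walk. To handle the two parts of Theorem \ref{Lmain} together, set
\[
	(w_t,\gamma)=\big(v_t,\ \sigma(1-e^{-\psi/\sigma})\big)\ \text{ in case (a)},\qquad (w_t,\gamma)=(v_{t,L},\,1)\ \text{ in case (b)}.
\]

\begin{prop}[Limit of the intensity]\label{mean}
Assume Condition \ref{jumps}, and let $L$ be as in Theorem \ref{Lmain} (a) or (b). If $\eta$ is a step profile of density $c$ and $h\in\sT$, then
\[
	\lim_{t\to\infty}\il U(t)\eta^L,h\circ w_t\ir=c\gamma\int h\,d\lambda.
\]
\end{prop}

\subsection{Proof of Theorems \ref{main} and \ref{Lmain}}

Let $\phi\in\sT$ vanish on $(-\infty,x_0]$. Put $g=1-e^{-\phi\circ w_t}$ and $z=w_t^{-1}(x_0)$. Then $g$ vanishes on $(-\infty,z]$, and
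\[
	\exp\Big(-\int\phi\,d(N_{t/K}\circ w_t^{-1})\Big)=\Pi(1-g,\bar\eta_t).
\]
Under either scaling $z/\sqrt t\to\infty$, so $P_0(\zeta_t>z)\le\sigma^2t/z^2\to0$. For any step profile $\eta$ of density $c_\nu$, Propositions \ref{approx} and \ref{mean} now give
\[
	\E_{\eta^L}[\Pi(1-g,\bar\eta_t)]\longrightarrow\exp\Big(-c_\nu\gamma\int(1-e^{-\phi})\,d\lambda\Big).
\]
By the strong law for independent, uniformly bounded variables, $\nu$-almost every $\eta$ has density $c_\nu$. Integrating against $\nu$ and using bounded convergence yields \eqref{eq:laplace} with $\mu=c_\nu\gamma\lambda$. This proves Theorem \ref{Lmain}. Theorem \ref{main} is the case of (a) in which $L\equiv\infty$ and $\nu$ is the point mass at $K1_{(-\infty,0]}$. \qed

\section{Product functions and correlation inequalities}\label{inequalities}

In this section $\eta\in\sX_K$ is finite, $t\ge0$ is arbitrary, and $\rho_s=U(s)\eta$. Sums over $\{x,y\}$ run over unordered pairs of distinct sites, and sums over $x,y$ run over ordered pairs.

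\begin{lemma}\label{identity}
Suppose that $0<\inf f\le\sup f<\infty$, and let $f_s=U(t-s)f$. Then
\begin{multline*}
	\Pi(f_0,\eta)-\E_\eta[\Pi(f,\bar\eta_t)]\\
	=\frac1K\int_0^t\sum_{\{x,y\}}p(x,y)\frac{(f_s(x)-f_s(y))^2}{f_s(x)f_s(y)}\,\E_\eta\big[\bar\eta_s(x)\bar\eta_s(y)\Pi(f_s,\bar\eta_s)\big]\,ds.
\end{multline*}
\end{lemma}

\begin{proof}
The process is a Markov chain with bounded total jump rate on the configurations $\chi$ having as many particles as $\eta$. On this set $F_s(\chi)=\Pi(f_s,\chi)$ is bounded, and $s\mapsto F_s$ is $C^1$ in the supremum norm. Hence
\begin{equation}\label{eq:dynkin}
	\frac{d}{ds}\E_\eta[F_s(\bar\eta_s)]=\E_\eta\big[(\partial_sF_s+K^{-1}\sL_KF_s)(\bar\eta_s)\big].
\end{equation}
Write $d_s(x,y)=f_s(y)/f_s(x)-1$. Since $\partial_sf_s=-\Delta f_s$, and a jump from $x$ to $y$ multiplies $F_s$ by $f_s(y)/f_s(x)$,
\begin{align*}
	\partial_sF_s(\chi)&=-F_s(\chi)\sum_{x,y}p(x,y)\chi(x)\,d_s(x,y),\\
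	K^{-1}\sL_KF_s(\chi)&=F_s(\chi)\sum_{x,y}p(x,y)\chi(x)\Big(1-\frac{\chi(y)}{K}\Big)d_s(x,y).
\end{align*}
These add up to $-K^{-1}F_s(\chi)\sum_{x,y}p(x,y)\chi(x)\chi(y)d_s(x,y)$. Combine the terms $(x,y)$ and $(y,x)$ using
\[
	d_s(x,y)+d_s(y,x)=\frac{(f_s(x)-f_s(y))^2}{f_s(x)f_s(y)},
\]
and integrate \eqref{eq:dynkin} over $[0,t]$.
\end{proof}

\begin{corollary}\label{twopoint}
For $x\ne y$, we have $\E_\eta[\bar\eta_t(x)\bar\eta_t(y)]\le e^2\rho_t(x)\rho_t(y)$.
\end{corollary}

\begin{proof}
The right side in Lemma \ref{identity} is nonnegative, and $u\le e^{u-1}$. Therefore
\begin{equation}\label{eq:comparison}
	\E_\eta[\Pi(f,\bar\eta_t)]\le\Pi(U(t)f,\eta)\le e^{\il\eta,U(t)(f-1)\ir}=e^{\il\rho_t,f-1\ir}.
\end{equation}
Take $f=1+\alpha1_{\{x\}}+\beta1_{\{y\}}$ with $\alpha,\beta>0$. As $(1+\alpha)^k\ge\alpha k$ for integers $k\ge0$,
\[
	\alpha\beta\,\E_\eta[\bar\eta_t(x)\bar\eta_t(y)]\le e^{\alpha\rho_t(x)+\beta\rho_t(y)}.
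\]
Choose $\alpha=(\rho_t(x)+\delta)^{-1}$ and $\beta=(\rho_t(y)+\delta)^{-1}$, and let $\delta\downarrow0$.
\end{proof}

The next lemma bounds the integral that results from combining these two statements.

\begin{lemma}\label{convex}
Let $g:\Z\to[0,1]$ and $g_s=U(t-s)g$. If $\rho_s(y)\sqrt{g_s(y)}\le H$ for all $y\in\Z$ and $s\in[0,t]$, then
\[
	\int_0^t\sum_{\{x,y\}}p(x,y)\rho_s(x)\rho_s(y)(g_s(x)-g_s(y))^2\,ds\le\frac83H\il\rho_t,g\ir.
\]
\end{lemma}

\begin{proof}
For $\alpha,\beta\ge0$, let
\[
	B(\alpha,\beta)=\beta^3-\alpha^3-\tfrac32\alpha(\beta^2-\alpha^2)=(\beta-\alpha)^2\big(\beta+\tfrac\alpha2\big)\ge0.
\]
The maps $s\mapsto\rho_s$ and $s\mapsto g_s^{3/2}$ are $C^1$ in $\ell^1(\Z)$ and $\ell^\infty(\Z)$, respectively. Since $\partial_s\rho_s=\Delta\rho_s$, $\partial_sg_s=-\Delta g_s$, and $\Delta$ is symmetric,
\begin{equation}\label{eq:derivative}
\begin{aligned}
	\frac{d}{ds}\il\rho_s,g_s^{3/2}\ir&=\big\il\rho_s,\ \Delta(g_s^{3/2})-\tfrac32g_s^{1/2}\Delta g_s\big\ir\\
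	&=\sum_{x,y}p(x,y)\rho_s(x)B\big(\sqrt{g_s(x)},\sqrt{g_s(y)}\big).
\end{aligned}
\end{equation}
Label each pair $\{x,y\}$ so that $\alpha=\sqrt{g_s(x)}$ is at most $\beta=\sqrt{g_s(y)}$. Then $\beta+\alpha$ is bounded both by $2\beta$ and by $\frac43(\beta+\frac\alpha2)$, so
\[
	\rho_s(y)(g_s(x)-g_s(y))^2=\rho_s(y)(\beta+\alpha)^2(\beta-\alpha)^2\le\tfrac83\rho_s(y)\beta\,B(\alpha,\beta)\le\tfrac83H\,B(\alpha,\beta).
\]
Multiply by $p(x,y)\rho_s(x)$ and sum over pairs. All terms of the last sum in \eqref{eq:derivative} are nonnegative, so the integrand in the lemma is at most $\frac83H\frac{d}{ds}\il\rho_s,g_s^{3/2}\ir$. Its integral is therefore at most $\frac83H\il\rho_t,g^{3/2}\ir\le\frac83H\il\rho_t,g\ir$.
\end{proof}

\section{Proofs of Propositions \ref{approx} and \ref{mean}}\label{propproofs}

\subsection{Proof of Proposition \ref{approx}}

Write $\eps=P_0(\zeta_t>z)$, $\rho_s=U(s)\eta$, and $g_s=U(t-s)g$. In the first two steps we assume that $\eta$ is finite and $\sup g<1$.

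\medskip

\emph{Step 1.} The assumptions on the supports of $\eta$ and $g$, together with \eqref{eq:p}, give
\[
	\rho_s(y)\le KP_y(\zeta_s\le0)=KP_0(\zeta_s\ge y),\qquad g_s(y)\le P_0(\zeta_{t-s}>z-y).
\]
Because the walk has independent increments,
\begin{equation}\label{eq:key}
	\rho_s(y)g_s(y)\le KP_0(\zeta_s\ge y,\ \zeta_t-\zeta_s>z-y)\le K\eps.
\end{equation}
Also $\rho_s\le K$, so Lemma \ref{convex} applies with $H=K\sqrt\eps$.

\medskip

\emph{Step 2.} Take $f=1-g$ in Lemma \ref{identity}. Then $f_s=1-g_s\le1$, so $\Pi(f_s,\bar\eta_s)\le f_s(x)f_s(y)$ whenever the distinct sites $x$ and $y$ are both occupied. By Corollary \ref{twopoint} and Step 1,
\begin{align*}
	0\le\Pi(1-g_0,\eta)-\E_\eta[\Pi(1-g,\bar\eta_t)]
	&\le\frac{e^2}{K}\int_0^t\sum_{\{x,y\}}p(x,y)\rho_s(x)\rho_s(y)(g_s(x)-g_s(y))^2\,ds\\
	&\le\tfrac83e^2m\sqrt\eps\le20\,m\sqrt\eps.
\end{align*}
Next, $m=\il\eta,g_0\ir$, so $e^{-m}=\Pi(e^{-g_0},\eta)$. We have $0\le e^{-u}-(1-u)\le u^2$ on $[0,1]$, and $g_0(x)\le\eps$ for $x\le0$. Replacing one factor at a time, we get
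\[
	0\le e^{-m}-\Pi(1-g_0,\eta)\le\il\eta,g_0^2\ir\le m\eps\le m\sqrt\eps.
\]
The sum of the last two displays is the required bound.

\medskip

\emph{Step 3.} Let $\eta$ be any step profile. If $g$ has finite support and $\sup g<1$, apply the bound to $\eta1_{(-k,0]}$ and let $k\to\infty$. The expectations converge by the Feller property, since $\Pi(1-g,\cdot)$ is local, and the values of $m$ converge monotonically. For general $g$, apply the result to $(1-k^{-1})g1_{[-k,k]}$, which increases to $g$, and use monotone convergence. \qed

\begin{remark}\upshape
Proposition \ref{approx} holds on $\Z^d$ with the same proof, if inequalities between positions are read in the first coordinate. Consider nearest-neighbor exclusion started from a deterministic configuration in $\{x_1\le0\}$, and take $g=u1_{\{x_1>z\}}$ with $u\in[0,1]$. It follows that the number of particles in $\{x_1>z\}$ has a Poisson limit whenever its mean has a finite limit and $z/\sqrt t\to\infty$. In \cite{CS25} this conclusion requires an additional condition on the profile when $d=2,3$, and the authors ask whether that condition is necessary.
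\end{remark}

\subsection{Proof of Proposition \ref{mean}}

Set $(q,n)=(\log t,\,b_t)$ in case (a), and $(q,n)=(\log L^2,\,L)$ in case (b). In both cases $q,n\to\infty$, and $q\le\log t$ for large $t$. Moreover $w_t(k)=\theta k-a$, where
\begin{equation}\label{eq:scales}
	\theta=\frac{\sqrt q}{\sigma\sqrt t},\qquad a=\log\frac{ne^{q/2}}{\sqrt{2\pi q}}=q+O(\log q).
\end{equation}
Define $R_t(k)$, for $k\in\Z$, by
\begin{equation}\label{eq:R}
	P_0(\zeta_t=k)=\frac\theta n\,e^{-w_t(k)}R_t(k).
\end{equation}

\begin{lemma}\label{local}
For large $t$, the functions $R_t$ are uniformly bounded. For each $M<\infty$, $R_t(k)\to1$ uniformly over $k$ with $|w_t(k)|\le M$.
\end{lemma}

\begin{proof}
For complex $\omega$ with $|\mathrm{Re}\,\omega|<r$, we have $E_0[e^{\omega\zeta_t}]=e^{t\Lambda(\omega)}$, where
\[
	\Lambda(\omega)=\sum_jp(0,j)(\cosh(\omega j)-1)=\tfrac12\sigma^2\omega^2+O(|\omega|^4)\qquad\text{as }\omega\to0.
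\]
Fourier inversion gives $e^{\theta k}P_0(\zeta_t=k)=\frac1{2\pi}\int_{-\pi}^\pi e^{t\Lambda(\theta+iu)-iuk}\,du$. Substituting $u=\xi/(\sigma\sqrt t)$ and using \eqref{eq:scales},
\[
	R_t(k)=\frac1{\sqrt{2\pi}}\int_{|\xi|\le\pi\sigma\sqrt t}\exp\Big\{t\Lambda\Big(\frac{\sqrt q+i\xi}{\sigma\sqrt t}\Big)-\frac q2-\frac{i\xi k}{\sigma\sqrt t}\Big\}\,d\xi.
\]
Since $\cosh\ge1$, there is a $\delta>0$ such that for $|u|\le\pi$,
\[
	\Lambda(\theta)-\mathrm{Re}\,\Lambda(\theta+iu)\ge\sum_jp(0,j)(1-\cos(uj))\ge\delta u^2.
\]
Indeed, the sum is continuous in $u$, asymptotic to $\sigma^2u^2/2$ at $0$, and positive for $0<|u|\le\pi$ by irreducibility. Also $t\Lambda(\theta)-q/2=O(q^2/t)\to0$. So for large $t$ and all $k$, the integrand has modulus at most $2e^{-\delta\xi^2/\sigma^2}$. This proves the first claim.

Now let $k=k(t)$ be any integers with $|w_t(k)|\le M$. By \eqref{eq:scales},
\[
	\frac{k}{\sigma\sqrt t}=\frac{w_t(k)+a}{\sqrt q}=\sqrt q+o(1).
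\]
For fixed $\xi$, the exponent is therefore
\[
	\tfrac12(\sqrt q+i\xi)^2-\tfrac12q-i\xi\sqrt q+o(1)=-\tfrac12\xi^2+o(1),
\]
and $R_t(k)\to1$ by dominated convergence.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{mean}]
By \eqref{eq:R} and the identity $w_t(k+j)=w_t(k)+\theta j$,
\[
	U(t)\eta^L(k)=\sum_{0\le j<L}\eta(-j)P_0(\zeta_t=k+j)=\theta e^{-w_t(k)}S_t(k),
\]
where
\[
	S_t(k)=\frac1n\sum_{0\le j<L}\eta(-j)e^{-\theta j}R_t(k+j).
\]
We claim that $S_t$ is uniformly bounded for large $t$, and that $S_t(k)\to c\gamma$ uniformly over $|w_t(k)|\le M$, for each $M$.

In case (b), $n=L$, so boundedness follows from Lemma \ref{local}. For large $t$ we have $\theta L\le L/(\sigma b_t)\to0$. Hence $e^{-\theta j}R_t(k+j)\to1$ uniformly over $0\le j<L$ and $|w_t(k)|\le M$, and the limit is $c$ by \eqref{eq:density}.

In case (a), $\theta=1/(\sigma n)$. For $A\ge0$, comparison with a geometric series shows that the terms with $j\ge An$ contribute $O(e^{-A/\sigma})$, uniformly in $k$ and large $t$. Taking $A=0$ gives boundedness. For $j<An$ and $|w_t(k)|\le M$, Lemma \ref{local} gives $R_t(k+j)\to1$ uniformly. By \eqref{eq:density}, the mass that the measure $n^{-1}\sum_{0\le j<L}\eta(-j)\delta_{j/n}$ assigns to $[0,y)$ tends to $c\min\{y,\psi\}$ for every $y\ge0$. Thus the contribution of the terms with $j<An$ tends to $c\int_0^{\min\{A,\psi\}}e^{-y/\sigma}\,dy$. Letting $A\to\infty$ gives $c\sigma(1-e^{-\psi/\sigma})$, and the claim follows.

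Finally,
\[
	\il U(t)\eta^L,h\circ w_t\ir=\sum_k\theta\,h(w_t(k))\,e^{-w_t(k)}S_t(k),
\]
and the points $w_t(k)$ form a grid of mesh $\theta\to0$. Take $M$ so large that $h$ vanishes on $(-\infty,-M]$. By the claim and convergence of Riemann sums, the part of the sum with $|w_t(k)|\le M$ tends to $c\gamma\int_{-M}^Mh\,d\lambda$. The rest is $O(e^{-M})$, uniformly in large $t$. Let $M\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arr83} R. Arratia. The motion of a tagged particle in the simple symmetric exclusion system on $\Z$. \emph{Ann. Probab.} 11 (1983), 362--373.

\bibitem{Arr85} R. Arratia. Symmetric exclusion processes: a comparison inequality and a large deviation result. \emph{Ann. Probab.} 13 (1985), 53--61.

\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BBL} J. Borcea, P. Br\"and\'en, and T. M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22 (2009), 521--567.

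\bibitem{CGS} M. Conroy, A. Gonz\'alez Casanova, and S. Sethuraman. Point process convergence of extremes in $K$-symmetric exclusion. arXiv:2506.12632 (2025).

\bibitem{CS23} M. Conroy and S. Sethuraman. Gumbel laws in the symmetric exclusion process. \emph{Comm. Math. Phys.} 402 (2023). arXiv:2210.15550.

\bibitem{CS25} M. Conroy and S. Sethuraman. Poisson statistics, vanishing correlations, and extremal particle limits for symmetric exclusion in $d>1$. \emph{Electron. J. Probab.} 30 (2025), article 149. arXiv:2501.10522.

\bibitem{GRV} C. Giardin\`a, F. Redig, and K. Vafayi. Correlation inequalities for interacting particle systems with duality. \emph{J. Stat. Phys.} 141 (2010), 242--263.

\bibitem{Kal} O. Kallenberg. \emph{Random Measures, Theory and Applications}. Springer, 2017.

\bibitem{Lig85} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{Lig09} T. M. Liggett. Distributional limits for the symmetric exclusion process. \emph{Stochastic Process. Appl.} 119 (2009), 1--15.

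\bibitem{Ric} W. Richter. Local limit theorems for large deviations. \emph{Theory Probab. Appl.} 2 (1957), 206--220.

\end{thebibliography}

\end{document}
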